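# SHARP BOUNDS FOR THE RENORMALIZED AREA OF MAXIMAL SURFACES IN ANTI-DE SITTER SPACE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diaf–Moriani–Smaï–Smith–Trebeschi proved that a circle homeomorphism $\varphi$ is Weil–Petersson if and only if the maximal surface it bounds in $\mathbf{AdS}^{2,1}$ has finite renormalized area $\mathcal A(\varphi)$, and if and only if its minimal lagrangian extension has square-integrable Beltrami differential $\mu_\varphi$. We replace both equivalences by inequalities with universal constants. We show that $\frac3\pi\mathcal B(\varphi)\le\mathcal A(\varphi)\le\mathcal B(\varphi)$, where $\mathcal B(\varphi)$ is an explicit integral of the quasisymmetry ratio of $\varphi$, and that both constants are optimal. We also show that $\|\mu_\varphi\|_{L^2}^2$ is comparable to the Loewner energy $I^L(\varphi)$. Finally, we prove that $\frac\pi2I^L\le\mathcal A\le CI^L(1+I^L)$, where the constant $\pi/2$ and the quadratic growth are optimal.

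## Contents

1. Introduction
2. Preliminaries
3. Angles and deviations
4. Sum rules
5. The Hellinger energy
6. Minimal lagrangian diffeomorphisms
7. Approximation and optimality

## 1. Introduction

The *Weil–Petersson class* of circle homeomorphisms has a great many characterizations (see [TT06, She18, Bis25]). Most of them assert that some geometric quantity is finite, and say little about its size. The class also carries a distinguished function, the *Loewner energy* $I^L$, which is a Kähler potential of the Weil–Petersson metric [TT06, Wan19]. It is natural to ask how these quantities compare with one another.

In [DMS+26], Diaf–Moriani–Smaï–Smith–Trebeschi gave two characterizations coming from anti-de Sitter geometry. The graph of a homeomorphism $\varphi:\mathbf{RP}^1\to\mathbf{RP}^1$ bounds a unique complete maximal spacelike surface $\Sigma_\varphi$ in $\mathbf{AdS}^{2,1}$, and $\varphi$ extends to a unique minimal lagrangian diffeomorphism $\Phi_\varphi$ of $\mathbf H^2$, with Beltrami differential $\mu_\varphi$. They proved that $\varphi$ is Weil–Petersson if and only if either of
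$$\mathcal A(\varphi):=\int_{\Sigma_\varphi}\|\mathrm{I\!I}\|^2\,d\mathrm{Area}_\Sigma\qquad\text{and}\qquad\|\mu_\varphi\|^2_{L^2}:=\int_{\mathbf H^2}\|\mu_\varphi\|^2\,d\mathrm{Area}_{\mathbf H^2}$$
is finite. The first of these is the *renormalized area*. In this paper we determine the size of both.

Throughout, $\mathbf H^2$ is the upper half-plane, with ideal boundary $\mathbf{RP}^1=\mathbf R\cup\{\infty\}$, and all homeomorphisms preserve orientation. We write $a\lesssim b$ when $a\le Cb$ for a universal constant $C$.

### 1.1. Complete maximal spacelike surfaces in $\mathbf{AdS}^{2,1}$

Our main result estimates the renormalized area in terms of the ratio used by Beurling–Ahlfors in [BA56] to define quasisymmetry.

**Definition 1.1.1.** Let $\varphi$ be a homeomorphism of $\mathbf{RP}^1$, post-composed with an element of $\mathrm{PSL}(2,\mathbf R)$ so that it fixes $\infty$. We define
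$$q_\varphi(x+iy):=\log\frac{\varphi(x+y)-\varphi(x)}{\varphi(x)-\varphi(x-y)}\qquad\text{and}\qquad\mathcal B(\varphi):=\int_0^\infty\!\!\int_{\mathbf R}\log\cosh\Big(\frac{q_\varphi}2\Big)\frac{dx\,dy}{y^2}.$$

**Theorem A.** *For every homeomorphism $\varphi:\mathbf{RP}^1\to\mathbf{RP}^1$,*
$$\frac3\pi\,\mathcal B(\varphi)\le\mathcal A(\varphi)\le\mathcal B(\varphi).$$
*Neither constant can be improved.*

The proof of Theorem A is outlined in Section 1.5.

*Remark 1.1.2.* Since $3/\pi>0.95$, an elementary integral of $\varphi$ gives the renormalized area to within five percent, however large it is. The constant $3/\pi$ is approached near the identity. The constant $1$ is approached by a family of piecewise projective maps.

### 1.2. Minimal lagrangian diffeomorphisms of $\mathbf H^2$

Our second result identifies the size of the Beltrami differential. By convention, $I^L(\varphi)=\infty$ when $\varphi$ is not Weil–Petersson.

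**Theorem B.** *There is a universal constant $C$ such that, for every homeomorphism $\varphi:\mathbf{RP}^1\to\mathbf{RP}^1$,*
$$C^{-1}I^L(\varphi)\le\|\mu_\varphi\|_{L^2}^2\le C\,I^L(\varphi).$$

In particular, $C$ does not depend on the quasisymmetry constant of $\varphi$.

### 1.3. Conformal welding and the Loewner energy

In [Wan25], Wang views conformal welding as a correspondence between curves at infinity of $\mathbf H^3$ and of $\mathbf{AdS}^{2,1}$. On the hyperbolic side, Martino's inequality [Mar26] shows that a minimal disk in $\mathbf H^3$ bounded by a Weil–Petersson curve satisfies $\int\|\mathrm{I\!I}\|^2\le\frac{2\pi}3I^L$. In anti-de Sitter space the linear inequality goes the other way.

**Theorem C.** *There is a universal constant $C$ such that, for every homeomorphism $\varphi:\mathbf{RP}^1\to\mathbf{RP}^1$,*
$$\frac\pi2I^L(\varphi)\le\mathcal A(\varphi)\le C\,I^L(\varphi)\big(1+I^L(\varphi)\big).$$
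*The constant $\pi/2$ is optimal. So is the quadratic growth: there are Weil–Petersson homeomorphisms with arbitrarily large Loewner energy and $\mathcal A\gtrsim(I^L)^2$.*

*Remark 1.3.1.* The two quantities studied in [DMS+26] are thus finite together but are not comparable. We do not determine the best values of $C$ in Theorems B and C.

### 1.4. Other related work

The characterization of the Weil–Petersson class by square-integrability of the quasisymmetry ratio is due to Bishop [Bis22], and Martin–Yao [MY26] extend it to other exponents. Diaf–Marković–Mesbah [DMM26] prove the analogue of [DMS+26] for harmonic extensions. Martin–Yao also compare the anti-holomorphic energy of the harmonic extension with the norm of its Hopf differential, with constants that depend on the energy.

Fan–Viklund–Wang [FVW26] express $I^L$ by Fredholm determinants built from $\varphi$, and Martino–Wang [MW26] compare it with the Möbius energy. For closed surfaces, Bonsante–Seppi–Tamburelli [BST17] give coarse comparisons between anti-de Sitter volumes and the $L^1$ energy of maps. The boundary integral $\mathcal E$ used below is a renormalized form of Bonahon's intersection number of Liouville currents [Bon88].

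### 1.5. Proofs of main theorems and structure of paper

We first prove all the inequalities for smooth diffeomorphisms. The paper is organized as follows.

1. Section 2 states the results that we take from the literature.
2. Section 3 attaches an angle $t$ to each point of $\Sigma_\varphi$ and each point of its ideal boundary, and derives its structure equations.
3. Section 4 integrates these equations. This yields two exact formulae for $\mathcal B$, one for each inequality of Theorem A.
4. Section 5 proves the upper bounds of Theorems B and C.
5. Section 6 proves the lower bound of Theorem B.
6. Section 7 passes to general homeomorphisms and proves optimality.

This gives a new proof that Weil–Petersson homeomorphisms have finite renormalized area, without the beta and epsilon sums of [DMS+26]. For the converse implications we rely on that paper.

## 2. Preliminaries

### 2.1. Maximal surfaces

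We identify $\mathbf{AdS}^{2,1}$ with $\mathrm{PSL}(2,\mathbf R)$, furnished with the quadratic form $-\det$ on $2\times2$ matrices. A matrix of rank $1$ represents the ideal point (kernel, image) of $\mathbf{RP}^1\times\mathbf{RP}^1$.

Let $\mathbf M$ be a lift of $\Sigma:=\Sigma_\varphi$ to $\mathrm{SL}(2,\mathbf R)$, let $\mathbf N$ be its unit normal, and let $\pm\lambda$ be its principal curvatures, with $\lambda\ge0$. The Gauss maps $G_l$ and $G_r$ are the fixed points in $\mathbf H^2$ of $\mathbf M^{-1}\mathbf N$ and $\mathbf N\mathbf M^{-1}$ respectively. We use the following known facts.

- **(M1)** $\Sigma$ lies in the convex hull of the graph of $\varphi$ and meets every timelike geodesic. Also, $\mathbf M$ is never orthogonal to a matrix representing a point of this graph [BS10, BS20, LTW24].
- **(M2)** $G_l$ and $G_r$ are diffeomorphisms onto $\mathbf H^2$, and $\Phi_\varphi=G_r\circ G_l^{-1}$ [DMS+26, Lemma 6.3.1].
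- **(M3)** $\lambda<1$, and each covariant derivative of $\mathrm{I\!I}$ is bounded by a universal constant ([Ish88], [DMS+26, Section 6.4]). Thus $\Sigma$ is non-positively curved and has uniformly bounded geometry.
- **(M4)** If $q_\varphi$ is bounded, then $\sup\lambda\le\lambda_0<1$, where $\lambda_0$ depends only on the bound [BA56, Sep19].
- **(M5)** If $\varphi_n\to\varphi$ uniformly, then $\Sigma_{\varphi_n}\to\Sigma_\varphi$ smoothly on compact sets [SST23].

We identify $\Sigma$ with $\mathbf H^2$ by $G_l$, and write
$$z=x+iy:=G_l,\qquad Z=X+iY:=G_r=\Phi_\varphi(z),\qquad dA:=d\mathrm{Area}_\Sigma.$$
By [DMS+26, Section 6.3],
$$\|\mathrm{I\!I}\|^2=2\lambda^2,\qquad\|\mu_\varphi\|=\frac{2\lambda}{1+\lambda^2},\qquad\frac{dx\wedge dy}{y^2}=\frac{dX\wedge dY}{Y^2}=(1-\lambda^2)\,dA.\tag{2.1}$$
Where $\lambda$ is bounded away from $1$, the induced metric is uniformly equivalent to the two pulled-back hyperbolic metrics.

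### 2.2. Weil–Petersson homeomorphisms

We pass freely between $\mathbf{RP}^1$ and the unit circle $\mathbf S^1$. A *welding* of $\varphi$ is a pair $f_\pm$ of conformal maps, from the two sides of the circle onto the two sides of a Jordan curve, with $f_+=f_-\circ\varphi$ on the circle. When $\varphi$ is a smooth diffeomorphism, $f_\pm$ extend to smooth diffeomorphisms of the closures. We use the following facts.

- **(W1)** The Weil–Petersson homeomorphisms fixing $0,1,\infty$ form a topological group in which smooth diffeomorphisms are dense. Convergence in this group implies uniform convergence [TT06].
- **(W2)** Let $\mathbf Y$ be the block of the operator $u\mapsto u\circ\varphi$ on $H^{1/2}(\mathbf S^1)/\mathbf C$ taking negative to positive Fourier modes, and let $\beta_j$ be its singular values. Then
$$\mathcal N(\varphi):=\sum_j\beta_j^2\qquad\text{and}\qquad I^L(\varphi)=12\sum_j\log(1+\beta_j^2)$$
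are finite and continuous on this group [TT06, FVW26]. Moreover, let $\hat\ell_{j,k}$ be the Fourier coefficients of $\log\big|\frac{\varphi(\zeta)-\varphi(\zeta')}{\zeta-\zeta'}\big|$. Then $(\sqrt{jk}\,\hat\ell_{j,-k})_{j,k\ge1}=-\mathbf Y\mathbf Y^*$ [FVW26].
- **(W3)** Let $\varphi$ be a smooth diffeomorphism of $\mathbf S^1$, and let $\chi_\epsilon(\zeta)=\zeta+\epsilon V(\zeta)+O(\epsilon^2)$ be a smooth family of diffeomorphisms. With $\mathcal S$ the Schwarzian derivative,
$$\frac d{d\epsilon}\Big|_{0}I^L(\varphi\circ\chi_\epsilon)=-\frac2\pi\operatorname{Im}\oint V\,\mathcal Sf_+\,d\zeta.$$
This is the first variation formula of [TT06, SW24], written as a boundary integral by Stokes' theorem.
- **(W4)** If $f_\pm$ are defined on the upper and lower half-planes and fix $\infty$, then [Wan19]
$$\pi I^L(\varphi)=\int_{y>0}|f_+''/f_+'|^2\,dx\,dy+\int_{y<0}|f_-''/f_-'|^2\,dx\,dy.$$
- **(W5)** If $u$ has finite Dirichlet integral on $\mathbf H^2$ and $\varphi(x)=\int_0^xe^u$, then $\pi I^L(\varphi)\le\int_{\mathbf H^2}|\nabla u|^2dx\,dy$ [VW20].
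- **(W6)** If $q_\varphi$ is bounded and lies in $L^2(dx\,dy/y^2)$, then $\varphi$ is Weil–Petersson. See [Bis22, Theorem 1.6] and, in this form, [MY26, Theorem E].

### 2.3. Liouville measures

The *Liouville measure* $dL:=d\xi\,d\xi'/(\xi-\xi')^2$ on ordered pairs of points of $\mathbf{RP}^1$ is projectively invariant. For a smooth diffeomorphism $\varphi$, we write $\varphi^*L=e^UL$, so that
$$U(\xi,\xi')=\log\frac{\varphi'(\xi)\varphi'(\xi')(\xi-\xi')^2}{(\varphi(\xi)-\varphi(\xi'))^2}.$$
This function is smooth on the torus and vanishes to second order on the diagonal. The *relative entropy* and the *Hellinger energy* of $\varphi$ are
$$\mathcal E(\varphi):=\iint(e^U-1-U)\,dL\qquad\text{and}\qquad\mathcal H(\varphi):=\iint(e^{U/2}-1)^2\,dL.$$

**Lemma 2.3.1.** *For every smooth diffeomorphism $\varphi$, we have $\mathcal E(\varphi)=8\pi^2\mathcal N(\varphi)=4\mathcal B(\varphi)$.*

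*Proof.* We first work on $\mathbf S^1$, where $dL=d\theta\,d\theta'/4\sin^2\frac{\theta-\theta'}2$. Let $\ell(\theta,\theta')$ be the smooth symmetric function appearing in (W2). Then
$$(e^U-1)\,dL=\partial_\theta\partial_{\theta'}\ell\;d\theta\,d\theta'\qquad\text{and}\qquad U=\ell(\theta,\theta)+\ell(\theta',\theta')-2\ell(\theta,\theta').$$
The first identity gives $\mathcal E=-\iint U\,dL$. Since $\int_0^{2\pi}\frac{1-\cos k\omega}{4\sin^2(\omega/2)}d\omega=\pi|k|$, the second identity and (W2) give
$$\mathcal E=-4\pi^2\sum_{k\neq0}|k|\,\hat\ell_{k,-k}=8\pi^2\mathcal N.$$

We now work on the line, with $\varphi$ normalized so that $\varphi'(x)=1+O(x^{-2})$ at infinity. Denote
$$\ell(a,b):=\log\frac{\varphi(b)-\varphi(a)}{b-a}\qquad\text{and}\qquad G(y):=\int_{\mathbf R}\big(\ell(x,x+y)-\log\varphi'(x)\big)dx.$$
Then $\int U(x,x+y)\,dx=-2G(y)$, so that $\mathcal E=4\int_0^\infty G(y)y^{-2}dy$, with absolute convergence. On the other hand,
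$$2\log\cosh(q_\varphi/2)=2\ell(x-y,x+y)-\ell(x-y,x)-\ell(x,x+y).$$
Hence $\mathcal B=\int_0^\infty(G(2y)-G(y))y^{-2}dy=\int_0^\infty G(y)y^{-2}dy$. $\square$

## 3. Angles and deviations

In this section we introduce the angle on which our formulae depend, and we bound it by the distance from $\varphi$ to the projective group.

### 3.1. The angle function

Choose $\xi\in\mathbf{RP}^1$. After applying projective maps in the domain and the range, we may suppose that $\xi=\varphi(\xi)=\infty$. Denote
$$\mathbf J:=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad\mathbf K:=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad\mathbf T(z):=\frac1{\sqrt y}\begin{pmatrix}y&x\\0&1\end{pmatrix}.$$
By definition of the Gauss maps, there is a function $t$ on $\Sigma$, defined modulo $\pi$, such that
$$\mathbf N=\pm\mathbf T(Z)e^{t\mathbf J}\mathbf T(z)^{-1}\qquad\text{and}\qquad\mathbf M=\pm\mathbf T(Z)e^{(t+\pi/2)\mathbf J}\mathbf T(z)^{-1}.$$
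The scalar product of $\mathbf M$ with a matrix representing $(\infty,\infty)$ is a non-zero multiple of $\cos t$. By (M1), we may therefore take $t$ to be smooth with values in $]-\pi/2,\pi/2[$.

Let $\angle_z$ denote the visual angle at $z$. Since $e^{t\mathbf J}$ is a rotation about $i$ through an angle of size $2|t|$,
$$2|t|=\angle_z\big(\xi,\mathbf N^{-1}\varphi(\xi)\big).\tag{3.1}$$
The function $t=t(z,\xi)$ does not depend on the normalization. We denote
$$s:=\sin t,\qquad c:=\cos t,\qquad v:=\log(Y/y).$$

**Lemma 3.1.1.** *In the induced metric, $|dv|+|dt|\lesssim|s|+\lambda$. Furthermore,*
$$dX=e^v(dx+2y\,dt),\tag{3.2}$$
$$dv\wedge dt=2(c^2\lambda^2-s^2)\,dA,\tag{3.3}$$
$$dy\wedge dv+2\,dx\wedge dt=4y\,sc\,(1+\lambda^2)\,dA.\tag{3.4}$$

*Proof.* We identify $a+b\mathbf J$ with $a+ib$, and denote $\omega_l:=(dy-i\,dx)/y$ and $\omega_r:=(dY-i\,dX)/Y$. Then $\mathbf T(z)^{-1}d\mathbf T(z)=\frac12\mathbf K\omega_l-\frac{dx}{2y}\mathbf J$, and likewise for $Z$. Since $\mathbf K$ anticommutes with $\mathbf J$, for any function $\tau$,
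$$\mathbf T(Z)^{-1}\,d\big(\mathbf T(Z)e^{\tau\mathbf J}\mathbf T(z)^{-1}\big)\,\mathbf T(z)=\tfrac12\mathbf K\big(e^{i\tau}\omega_r-e^{-i\tau}\omega_l\big)+\Big(d\tau-\frac{dX}{2Y}+\frac{dx}{2y}\Big)e^{\tau\mathbf J}\mathbf J.$$

Take $\tau=t+\pi/2$. As $d\mathbf M$ is orthogonal to $\mathbf N$, the last term vanishes, which is (3.2). The remaining term shows that $\eta:=\frac12(e^{it}\omega_r+e^{-it}\omega_l)$ is a unitary coframe of $\Sigma$.

Now take $\tau=t$. As the shape operator is symmetric and trace-free, $\frac12(e^{it}\omega_r-e^{-it}\omega_l)=-\kappa\bar\eta$ for some function $\kappa$ with $|\kappa|=\lambda$. Hence
$$\omega_l=e^{it}(\eta+\kappa\bar\eta),\qquad\omega_r=e^{-it}(\eta-\kappa\bar\eta),\qquad dA=\operatorname{Re}\eta\wedge\operatorname{Im}\eta.$$

By (3.2),
$$\tfrac12dv-i\,dt=\tfrac12(\omega_r-\omega_l)=-is\,\eta-c\,\kappa\bar\eta.$$
This proves the gradient bound. The real and imaginary parts of a form $a\eta+b\bar\eta$ have wedge product $(|a|^2-|b|^2)dA$, and (3.3) follows. Finally, $\omega_l\wedge\bar\omega_r=-2ie^{2it}(1+\lambda^2)dA$. Taking real parts and using (3.2) gives (3.4). $\square$

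### 3.2. The deviation

**Definition 3.2.1.** The *deviation* of $\varphi$ at $z\in\mathbf H^2$ is
$$\delta(z):=\inf_{m\in\mathrm{PSL}(2,\mathbf R)}\ \sup_{\xi\in\mathbf{RP}^1}\angle_z\big(\xi,m^{-1}\varphi(\xi)\big).$$

The curvature bound in the next lemma follows Seppi's argument in [Sep19].

**Lemma 3.2.2.** *For all $z$ and $\xi$,*
$$\lambda(z)+|t(z,\xi)|+\min(1,|q_\varphi(z)|)\lesssim\delta(z).$$

*Proof.* The left-hand side is bounded, so we may suppose that $\delta(z)$ is small. The points $x-y,x,x+y,\infty$ are equally spaced as seen from $z$, and $e^{q_\varphi(z)}$ is a cross-ratio of their images. This gives the bound for $q_\varphi$.

For the other bounds, let $\epsilon>\delta(z)$ be small. Normalize so that $z=i$ and $\angle_i(\xi,\varphi(\xi))\le\epsilon$ for all $\xi$. Every matrix $\mathbf P$ representing a point of the graph then satisfies $|\langle\mathbf P,\mathrm{Id}\rangle|\le\tan(\epsilon/2)\,|\langle\mathbf P,\mathbf J\rangle|$. Denote $u:=\langle\mathbf M,\mathrm{Id}\rangle$ and $u_0:=-\langle\mathbf M,\mathbf J\rangle$. By (M1), for a suitable lift, $u_0>0$ and $|u|\lesssim\epsilon u_0$ over $\Sigma$. By maximality, $\Delta u=2u$ and $\Delta u_0=2u_0$.

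Let $p_0$ be a point of $\Sigma$ on the timelike geodesic spanned by $\mathrm{Id}$ and $\mathbf J$, so that $u_0(p_0)\le1$. By (M3) and Harnack's inequality, $u_0\lesssim1$ on the ball of radius $2$ about $p_0$. By elliptic estimates, $|u|+|\nabla u|+|\nabla^2u|\lesssim\epsilon$ on the unit ball.

Denote $n:=\langle\mathbf N,\mathrm{Id}\rangle$. Decomposing $\mathrm{Id}$ into its tangential, $\mathbf M$ and $\mathbf N$ components gives $n^2=1+|\nabla u|^2-u^2=1+O(\epsilon^2)$. The trace-free part of $\nabla^2u$ is $\pm n\,\mathrm{I\!I}$. Hence $\lambda\lesssim\epsilon$ on the unit ball.

At $p_0$ we have $\mathbf M=\mathbf J+O(\epsilon)$. Since $\mathbf N$ is a unit timelike vector orthogonal to $\mathbf M$ with $n^2=1+O(\epsilon^2)$, we also have $\mathbf N=\pm\mathrm{Id}+O(\epsilon)$ there. Thus $G_l(p_0)$ is within $O(\epsilon)$ of $i$. As $G_l$ is uniformly bilipschitz on the unit ball, $G_l^{-1}(i)$ is within $O(\epsilon)$ of $p_0$. At this point, therefore, $\lambda\lesssim\epsilon$ and $\mathbf N=\pm\mathrm{Id}+O(\epsilon)$, and (3.1) gives $|t|\lesssim\epsilon$. $\square$

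**Lemma 3.2.3.** *If $\varphi$ is a smooth diffeomorphism, then*
$$\delta(z)\le C_\varphi\,\frac y{1+|z|^2},$$
*where $C_\varphi\to0$ as $\varphi\to\mathrm{Id}$ in $C^3$.*

*Proof.* In the disk model, $z$ becomes $r\zeta$ with $|\zeta|=1$, and $1-r$ is comparable to $y/(1+|z|^2)$. Let $m$ be the projective map with the same $2$-jet as $\varphi$ at $\zeta$. The map $m^{-1}\varphi$ fixes $\zeta$, is bilipschitz uniformly in $\zeta$, and moves each $\xi$ by at most $C_\varphi|\xi-\zeta|^3$. The visual metric of $r\zeta$ has density $\lesssim(1-r)/|\xi-\zeta|^2$. The result follows. $\square$

## 4. Sum rules

We now prove the inequalities of Theorem A for smooth diffeomorphisms. For a function $F$ of $t$ and $\lambda$, we denote by $\langle F\rangle$ the integral over $\Sigma$ of its visual average:
$$\langle F\rangle:=\int_\Sigma\Big(\frac1\pi\int_{\mathbf R}F\big(t(z,\xi),\lambda(z)\big)\frac{y\,d\xi}{|z-\xi|^2}\Big)dA.$$
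In particular, $\mathcal A=2\langle\lambda^2\rangle$.

### 4.1. Two formulae for $\mathcal B$

On $[-\pi/2,\pi/2]$, define
$$k_0:=\frac{t-sc}{2s^2},\qquad W_0:=1-k_0'=1-\frac{s-tc}{s^3},$$
$$\Psi(t):=\int_0^t\Big(W_0-\frac2\pi\Big),\qquad k_1:=\frac{\Psi}{\cos2t},\qquad W_1:=(k_1s^2)'.$$

**Theorem 4.1.1.** *For every smooth diffeomorphism $\varphi$,*
$$\mathcal B=\pi\big\langle\lambda^2W_0(t)\big\rangle\qquad\text{and}\qquad\mathcal B-\mathcal A=\pi\big\langle(1-\lambda^2)W_1(t)\big\rangle.$$

Theorem 4.1.1 is proven in Section 4.2. Together with the following lemma, it gives $\frac3\pi\mathcal B\le\mathcal A\le\mathcal B$.

**Lemma 4.1.2.** *The functions $k_0$ and $k_1$ are smooth and odd. Moreover, $W_0\le W_0(0)=2/3$ and $0\le W_1\lesssim t^2$.*

*Proof.* The function $k_0$ is smooth and odd by its Taylor expansion. The functions $s-tc$ and $s^3$ vanish at $0$, and the ratio of their derivatives is $2t/(3\sin2t)$, which increases on $]0,\pi/2[$ from the value $1/3$. By the monotone form of l'Hôpital's rule, the even function $W_0$ decreases on $[0,\pi/2]$ from the value $2/3$. In particular, $\Psi$ is concave there.

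Since $k_0(\pi/4)=\pi/4-1/2$, we have $\Psi(\pm\pi/4)=0$. Thus $k_1$ is smooth and odd, and $W_1$ is even and $O(t^2)$. On $[0,\pi/2]$, write
$$k_1s^2=\frac{\Psi(t)}{\pi/4-t}\cdot\frac{s^2u}{2\sin u},\qquad u:=\frac\pi2-2t.$$
The first factor vanishes at $0$ and is non-decreasing, by concavity of $\Psi$. The second factor is non-negative, with logarithmic derivative $2\cot t-2(1/u-\cot u)$. For $u\le0$, both terms are non-negative. For $u>0$, we have $1/u-\cot u\le2/\pi<1\le\cot t$. Hence $k_1s^2$ is non-decreasing, and $W_1\ge0$. $\square$

### 4.2. Integrating the structure equations

**Lemma 4.2.1.** *Let $\varphi$ be a smooth diffeomorphism fixing $\infty$, with $\varphi'(x)\to1$ as $x\to\infty$, and let $t=t(\cdot,\infty)$. Then*
$$4\int_\Sigma y\,(c^2\lambda^2-s^2)\,dA=\int_{\mathbf R}(\varphi'-1-\log\varphi')\,dx,\tag{4.1}$$
*and, for every smooth odd function $k$ on $[-\pi/2,\pi/2]$,*
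$$\int_\Sigma y\,\big((ks^2)'-\lambda^2(kc^2)'\big)\,dA=0.\tag{4.2}$$

*Proof.* In this proof, constants depend on $\varphi$ and $k$. By Lemmas 3.2.2 and 3.2.3, $|t|+\lambda=O(y/(1+|z|^2))$. In particular, $\sup\lambda<1$ and the above integrals converge absolutely. By Lemma 3.1.1, the *euclidean* gradients satisfy
$$|\nabla v|+|\nabla t|=O\big(1/(1+|z|^2)\big).\tag{4.3}$$
Thus $v$ extends continuously to $\mathbf R\cup\{\infty\}$. Integrating (3.2) along horizontal segments and letting $y\to0$ gives $e^v=\varphi'$ on $\mathbf R$. Hence $v=O(1/|z|)$ at infinity.

By (3.2),
$$\alpha:=(1-e^{-v})\,dX-v\,dx=(e^v-1-v)\,dx+2y(e^v-1)\,dt.$$
Differentiating the first expression and using (3.2) and (3.3),
$$d\alpha=dv\wedge(e^{-v}dX-dx)=2y\,dv\wedge dt=4y(c^2\lambda^2-s^2)\,dA.$$
Apply Stokes' theorem on $\{y>\epsilon,\ |z|<\rho\}$, and let $\epsilon\to0$ and then $\rho\to\infty$. By the second expression for $\alpha$, the semicircle contributes $O(1/\rho)$, and the horizontal side contributes the right-hand side of (4.1) in the limit.

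Now let $K(t):=\int_0^tk$ and $\alpha':=y\,k(t)\,dv-2K(t)\,dx$. By (3.3) and (3.4),
$$d\alpha'=y\big(4k\,sc(1+\lambda^2)+2k'(s^2-c^2\lambda^2)\big)dA=2y\big((ks^2)'-\lambda^2(kc^2)'\big)dA.$$
Since $k=O(t)$ and $K=O(t^2)$, the euclidean norm of $\alpha'$ is $O(y^2/(1+|z|^2)^2)$. All boundary terms therefore tend to zero, and (4.2) follows. $\square$

*Proof of Theorem 4.1.1.* We may suppose that $\varphi$ fixes $\infty$. For each $\xi\in\mathbf R$, we apply Lemma 4.2.1 in the coordinates
$$\tilde z=\frac1{\xi-z}\qquad\text{and}\qquad\tilde Z=\frac{\varphi'(\xi)}{\varphi(\xi)-Z}.$$
In these coordinates, $\tilde y=y/|z-\xi|^2$, $d\tilde x=dx/(x-\xi)^2$, and the derivative of the boundary map is $e^{U(x,\xi)}$.

We now integrate (4.1) and (4.2) with respect to $\xi$. Fubini's theorem applies, since $\langle t^2+\lambda^2\rangle\lesssim\int\delta^2dA<\infty$. Bearing in mind Lemma 2.3.1, we obtain
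$$\mathcal B=\tfrac14\mathcal E=\pi\langle c^2\lambda^2-s^2\rangle\qquad\text{and}\qquad\big\langle(ks^2)'-\lambda^2(kc^2)'\big\rangle=0.\tag{4.4}$$

Since $(k_0s^2)'=s^2$ and $(k_0c^2)'=k_0'-s^2$, taking $k=k_0$ gives $\langle s^2\rangle=\langle\lambda^2(k_0'-s^2)\rangle$. Hence $\mathcal B=\pi\langle\lambda^2W_0\rangle$.

Since $(k_1c^2)'=\Psi'+W_1$, taking $k=k_1$ gives
$$\big\langle(1-\lambda^2)W_1\big\rangle=\big\langle\lambda^2(W_0-2/\pi)\big\rangle=\frac1\pi(\mathcal B-\mathcal A),$$
as desired. $\square$

## 5. The Hellinger energy

We now bound our quantities from above by the Loewner energy, with $\mathcal H$ as an intermediary.

### 5.1. The upper bounds

**Theorem 5.1.1.** *For every smooth diffeomorphism $\varphi$,*
$$\|\mu_\varphi\|^2_{L^2}\lesssim I^L,\qquad\mathcal B-\mathcal A\lesssim I^L,\qquad\mathcal B\lesssim I^L(1+I^L).$$

*Proof.* By Lemmas 5.2.1 and 5.3.1 below, $\int\delta^2\,d\mathrm{Area}_{\mathbf H^2}\lesssim I^L$ and $\sup|q_\varphi|\lesssim1+I^L$. The first estimate follows by (2.1) and Lemma 3.2.2. The second follows by Theorem 4.1.1, (2.1), and Lemmas 4.1.2 and 3.2.2. The third follows by Lemma 3.2.2 and the inequality
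$$\log\cosh(q/2)\lesssim(1+|q|)\min(1,q^2).\qquad\square$$

### 5.2. The Hellinger energy dominates the deviation

For $z\in\mathbf H^2$, define
$$w_z(\xi,\xi'):=\mathbf 1_{\{\angle_z(\xi,\xi')\ge\pi/4\}}\cdot\min\big(\angle_z(\xi,\infty),\angle_z(\xi',\infty)\big)^{1/2},$$
$$h(z)^2:=\iint w_z\,(e^{U/2}-1)^2\,dL.$$
As a function of $z$, the weight $w_z(\xi,\xi')$ is supported within bounded distance of the geodesic joining $\xi$ to $\xi'$, and decays exponentially along it. By transitivity of $\mathrm{PSL}(2,\mathbf R)$ on oriented triples, for all distinct $\xi,\xi'\in\mathbf R$,
$$\int_{\mathbf H^2}w_z(\xi,\xi')\,d\mathrm{Area}_{\mathbf H^2}(z)=C_0,\tag{5.1}$$
where $C_0$ is a finite universal constant.

**Lemma 5.2.1.** *For every smooth diffeomorphism $\varphi$, we have $\delta\lesssim h$. In particular, $\int\delta^2\,d\mathrm{Area}_{\mathbf H^2}\lesssim\mathcal H$. Furthermore, $\sup|q_\varphi|\lesssim1+\mathcal H$.*

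*Proof.* Four points cut the circle into four arcs. Let $Q$ and $Q^*$ be the two products of opposite arcs. Then $e^{-L(Q)}$ is a cross-ratio of the four points, and
$$e^{-L(Q)}+e^{-L(Q^*)}=1=e^{-\varphi^*L(Q)}+e^{-\varphi^*L(Q^*)}.\tag{5.2}$$

Since $\delta\le\pi$, we may suppose that $h:=h(z)$ is small. Suppose that the four points are mutually at least $\pi/4$ apart as seen from $z$. Then $\int_Qw_z^{-1}dL\lesssim1$. Since $1-a^2\le2|1-a|$ for all real $a$, the Cauchy–Schwarz inequality gives
$$L(Q)-\varphi^*L(Q)\le2\int_Q|1-e^{U/2}|\,dL\lesssim h.$$
The same holds for $Q^*$. By (5.2), $\varphi$ therefore changes the cross-ratio of the four points by $O(h)$.

Choose four points equally spaced as seen from $z$, and post-compose $\varphi$ with a projective map so that it fixes three of them. The fourth then moves by $O(h)$. Every point of the circle is at least $\pi/4$ away from three of these four points, so it too moves by $O(h)$. Thus $\delta\lesssim h$, and the integral bound follows by (5.1).

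Finally, take the four points $x-y,x,x+y,\infty$. Here $L(Q)=L(Q^*)=\log2$, and one of the two products, say $Q$, satisfies $\varphi^*L(Q)=\log(1+e^{|q_\varphi(z)|})$. Since $e^U\le2+2(e^{U/2}-1)^2$, we obtain $|q_\varphi(z)|\le2\log2+2\mathcal H$. $\square$

### 5.3. The Loewner energy dominates the Hellinger energy

The next lemma rests on a determinant identity which is a form of the boson–fermion correspondence. A closely related computation appears in [MW26], and we claim no novelty for it.

**Lemma 5.3.1.** *For every smooth diffeomorphism $\varphi$, we have $\mathcal H\le\frac{\pi^2}3I^L$.*

*Proof.* We work on $\mathbf S^1$, with $f_-(\infty)=\infty$. Let $P$ be the orthogonal projection of $L^2(\mathbf S^1)$ onto the Hardy space. Consider the unitary operator $\mathcal U_\varphi u:=(u\circ\varphi)\sqrt{d\varphi/d\zeta}$, which is defined up to sign, and denote $P_\varphi:=\mathcal U_\varphi P\mathcal U_\varphi^{-1}$. The operator $\Delta:=P_\varphi-P$ has the smooth kernel
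$$\frac{e^{U/2}-1}{2\pi i}\,\frac{d\zeta'}{\zeta'-\zeta},$$
so that $\operatorname{tr}\Delta^2=\mathcal H/4\pi^2$. Since $0\le\Delta^2\le1$, it suffices to prove that
$$\log\det(1-\Delta^2)=-\tfrac1{12}I^L(\varphi).\tag{5.3}$$

Let $\Pi$ be the Cauchy projection of the curve $f_+(\mathbf S^1)$, pulled back by $u\mapsto(u\circ f_+)\sqrt{f_+'}$. Its range is the range of $P$. Since $f_+=f_-\circ\varphi$, its null space is the null space of $P_\varphi$.

The self-adjoint operator $R:=P+P_\varphi-1$ satisfies $R^2=1-\Delta^2$, $\Pi R=P$ and $\Pi^*R=P_\varphi$. It is therefore invertible, with
$$R^{-1}=\Pi+\Pi^*-1=2P-1+\Gamma+\Gamma^*,\qquad\Gamma:=\Pi-P.$$
Note that $P\Gamma=\Gamma$ and $\Gamma P=0$. The kernel of $\Gamma$ with respect to $d\zeta'$ is smooth, and equals
$$\frac1{2\pi i}\Big(\frac{\sqrt{f_+'(\zeta)f_+'(\zeta')}}{f_+(\zeta')-f_+(\zeta)}-\frac1{\zeta'-\zeta}\Big)=\frac{\zeta'-\zeta}{24\pi i}\,\mathcal Sf_+(\zeta)+O(|\zeta'-\zeta|^2).$$

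Now replace $\varphi$ by $\varphi\circ\chi_\epsilon$, as in (W3). Up to unitary conjugation, this leaves $P_\varphi$ fixed and replaces $P$ by $\mathcal U_{\chi_\epsilon}^{-1}P\mathcal U_{\chi_\epsilon}$. The derivative of this family is $\dot P=P\mathcal V-\mathcal VP$, where $\mathcal V:=V\partial_\zeta+\frac12V'$. The operator $\dot P$ is self-adjoint, has smooth kernel, and is off-diagonal with respect to $P$. Hence $\operatorname{tr}((2P-1)\dot P)=0$, and
$$\frac d{d\epsilon}\Big|_0\log\det R^2=2\operatorname{tr}(R^{-1}\dot P)=4\operatorname{Re}\operatorname{tr}(\Gamma\dot P)=-4\operatorname{Re}\operatorname{tr}(\mathcal V\Gamma)=\frac1{6\pi}\operatorname{Im}\oint V\,\mathcal Sf_+\,d\zeta.$$
By (W3), the two sides of (5.3) have the same derivative. They vanish at the identity, and the group of smooth diffeomorphisms is connected. This proves (5.3). $\square$

## 6. Minimal lagrangian diffeomorphisms

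We now prove the lower bound of Theorem B for smooth diffeomorphisms. The region where $\lambda$ is close to $1$ needs separate treatment, since $\Phi_\varphi$ has no universal bilipschitz bound there.

### 6.1. The lower bound

**Theorem 6.1.1.** *For every smooth diffeomorphism $\varphi$, we have $I^L\lesssim\|\mu_\varphi\|^2_{L^2}$.*

We normalize $\varphi$ as in Lemma 4.2.1. In this section, norms, areas and perimeters are those of the hyperbolic metric in $z$, and $dA$ is still the area form of $\Sigma$. We denote
$$\mathcal M:=\int\lambda^2\,d\mathrm{Area}_{\mathbf H^2}\le\|\mu_\varphi\|^2_{L^2}.$$
By (M3), on the set $\{1/2\le\lambda\le7/8\}$ we have $|d\lambda|\lesssim1$. This set has area $\lesssim\mathcal M$.

**Lemma 6.1.2.** $\displaystyle\int_{\{\lambda\le3/4\}}|dv|^2\,d\mathrm{Area}_{\mathbf H^2}\lesssim\mathcal M.$

*Proof.* Let $\chi\ge0$ be a fixed smooth function of $\lambda$, equal to $1$ for $\lambda\le3/4$ and to $0$ for $\lambda\ge7/8$. By (3.3),
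$$d(\chi t\,dv)=t\,d\chi\wedge dv+2\chi(s^2-c^2\lambda^2)\,dA.$$
By (4.3) and the decay of $t$, this form has integral zero. The first term on the right is bounded and supported in $\{3/4\le\lambda\le7/8\}$. Hence $\int\chi s^2\,dA\lesssim\mathcal M$, and the result follows by the gradient bound of Lemma 3.1.1. $\square$

### 6.2. A minimizing hull

We use the standard theory of sets of finite perimeter (see [Mag12]), and write $\partial E$ for the reduced boundary of $E$.

**Lemma 6.2.1.** *There is a bounded set $E\subset\mathbf H^2$ of finite perimeter such that*

1. *$\lambda\le3/4$ on $\partial E$ and outside $E$;*
2. *$\mathrm{Area}(E)\le\mathrm{Per}(E)\lesssim\mathcal M$; and*
3. *for every smooth function $u$ tending to $0$ at infinity, $\int_{\partial E}u^2\le2\int_{\mathbf H^2\setminus E}|du|^2$.*

*Proof.* By the coarea formula, there is $\tau\in\,]1/2,3/4[$ such that the bounded open set $E_0:=\{\lambda>\tau\}$ has perimeter $\lesssim\mathcal M$. We minimize $\mathrm{Per}(F)-\frac12\mathrm{Area}(F)$ over bounded sets $F$ containing $E_0$.

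The gradient of the distance to a point is a unit vector field with divergence at least $1$. By the divergence theorem, $\mathrm{Area}(F)\le\mathrm{Per}(F)$, and intersecting $F$ with a ball containing $E_0$ does not increase the functional. A minimizer $E$ therefore exists, by compactness. It satisfies (1), since it contains the open set $E_0$. It satisfies (2), since
$$\tfrac12\mathrm{Per}(E)\le\mathrm{Per}(E)-\tfrac12\mathrm{Area}(E)\le\mathrm{Per}(E_0).$$

To prove (3), suppose first that $u$ is Lipschitz and compactly supported. Comparing $E$ with $E\cup\{u^2>a\}$ gives, for almost every $a>0$,
$$\mathrm{Length}\big(\partial E\cap\{u^2>a\}\big)+\tfrac12\mathrm{Area}\big(\{u^2>a\}\setminus E\big)\le\mathrm{Length}\big(\{u^2=a\}\setminus E\big).$$
Integrating in $a$ and using the coarea formula,
$$\int_{\partial E}u^2+\frac12\int_{\mathbf H^2\setminus E}u^2\le2\int_{\mathbf H^2\setminus E}|u||du|\le\frac12\int_{\mathbf H^2\setminus E}u^2+2\int_{\mathbf H^2\setminus E}|du|^2.$$
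In general, apply this to $\max(|u|-\epsilon,0)$ and let $\epsilon\to0$. $\square$

*Proof of Theorem 6.1.1.* Let $f_\pm$ be as in (W4). Differentiating $f_+=f_-\circ\varphi$ shows that, for suitable branches, the functions
$$\psi_l:=\arg f_+'(z)\qquad\text{and}\qquad\psi_r:=\arg f_-'(\bar Z)$$
have the same boundary values $\psi$. It also shows that $v=\log|f_+'|-\log|f_-'|\circ\varphi$ on $\mathbf R$. By (W4) and the Cauchy–Riemann equations,
$$\pi I^L=\int_{\mathbf R}v\,d\psi=\int_{\mathbf H^2}dv\wedge d\psi_l.$$
Both equalities use Stokes' theorem, which applies by (4.3) and because $\log f'_\pm$ are smooth up to the boundary, including at $\infty$. By (W4), the Dirichlet integrals of $\psi_l$ in the variable $z$ and of $\psi_r$ in the variable $Z$ are each at most $\pi I^L$.

Let $E$ be as in Lemma 6.2.1. By Lemma 6.1.2 and the Cauchy–Schwarz inequality, the integral of $dv\wedge d\psi_l$ over $\mathbf H^2\setminus E$ is $\lesssim\sqrt{\mathcal MI^L}$. Over $E$, we write
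$$dv\wedge d\psi_l=d\log Y\wedge d\psi_r-d\log y\wedge d\psi_l+d\log Y\wedge d(\psi_l-\psi_r).$$
The forms $d\log y$ and $d\log Y$ have unit length in their respective hyperbolic metrics, and $\Phi_\varphi$ preserves area. Each of the first two terms therefore has integral at most $\sqrt{\mathrm{Area}(E)\,\pi I^L}$ in absolute value.

The integral of the third term is $-\int_{\partial E}(\psi_l-\psi_r)\,d\log Y$. The two hyperbolic metrics are uniformly equivalent on $\partial E$ and outside $E$, and $\psi_l-\psi_r$ tends to $0$ at infinity. By Lemma 6.2.1, this integral is in absolute value
$$\lesssim\mathrm{Per}(E)^{1/2}\Big(\int_{\mathbf H^2\setminus E}|d(\psi_l-\psi_r)|^2\Big)^{1/2}\lesssim\sqrt{\mathcal MI^L}.$$
Thus $I^L\lesssim\sqrt{\mathcal MI^L}$, and the result follows. $\square$

## 7. Approximation and optimality

It remains to remove the smoothness hypothesis and to exhibit extremal families.

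### 7.1. General homeomorphisms

**Lemma 7.1.1.** *Let $\varphi$ be a Weil–Petersson homeomorphism fixing $0,1,\infty$, and let $\varphi_n\to\varphi$ be smooth diffeomorphisms as in (W1). Then $\mathcal A(\varphi_n)$, $\mathcal B(\varphi_n)$ and $\|\mu_{\varphi_n}\|_{L^2}$ converge to $\mathcal A(\varphi)$, $\mathcal B(\varphi)$ and $\|\mu_\varphi\|_{L^2}$ respectively.*

*Proof.* We add a subscript $n$ to objects attached to $\varphi_n$. By a change of variables, Lemma 5.3.1, (W1) and (W2),
$$\iint\big(e^{U_n/2}-e^{U_m/2}\big)^2dL=\mathcal H(\varphi_n\circ\varphi_m^{-1})\le\frac{\pi^2}3I^L(\varphi_n\circ\varphi_m^{-1})\to0$$
as $n,m\to\infty$. Thus $(e^{U_n/2}-1)^2$ converges in $L^1(dL)$. By (5.1), $h_n^2$ converges in $L^1(\mathbf H^2)$.

By Lemma 5.2.1, the functions $q_{\varphi_n}$ are uniformly bounded. By (M4), the functions $\lambda_n$ are then uniformly bounded away from $1$. The three integrands with respect to hyperbolic area are
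$$\frac{2\lambda_n^2}{1-\lambda_n^2},\qquad\log\cosh\frac{q_{\varphi_n}}2,\qquad\frac{4\lambda_n^2}{(1+\lambda_n^2)^2}.$$
By Lemmas 3.2.2 and 5.2.1, they are bounded by a fixed multiple of $h_n^2$. By (W1), (M5) and (M2), they converge pointwise to the corresponding integrands for $\varphi$. The result follows by the generalized dominated convergence theorem. $\square$

**Lemma 7.1.2.** *If $\mathcal B(\varphi)<\infty$, then $\varphi$ is Weil–Petersson.*

*Proof.* By (W6), it suffices to show that $q_\varphi$ is bounded, since it is then square-integrable. Let $S:=|q_\varphi(x_0+iy_0)|$. Of the two intervals of length $y_0$ with end-point $x_0$, let $I$ be the one with the shorter image and let $I'$ be the other.

Consider any grid in $\mathbf R$ of mesh $y\in[y_0/4,y_0/2]$. One of its cells is contained in $I$. Some cell meeting $I'$ has an image at least one fifth as long as $\varphi(I')$. These two cells are at most $9$ steps apart. Hence the sum of $|q_\varphi(x+iy)|$ over at most $9$ grid points $x$ is at least $S-\log5$.

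Since $\log\cosh(q/2)\ge|q|/2-\log2$, integrating over the position and the mesh of the grid gives $S\lesssim1+\mathcal B(\varphi)$. $\square$

*Proof of the inequalities in Theorems A, B and C.* Suppose first that $\varphi$ is not Weil–Petersson. Then $\mathcal A$ and $\|\mu_\varphi\|_{L^2}$ are infinite by [DMS+26, Theorems A and B], and $\mathcal B$ is infinite by Lemma 7.1.2. All the inequalities therefore hold.

Now suppose that $\varphi$ is a smooth diffeomorphism. The inequalities of Theorem A follow from Theorem 4.1.1 and Lemma 4.1.2. Those of Theorem B follow from Theorems 5.1.1 and 6.1.1. The upper bound of Theorem C follows from $\mathcal A\le\mathcal B$ and Theorem 5.1.1. For the lower bound, (W2) and Lemma 2.3.1 give
$$I^L\le12\,\mathcal N=\frac6{\pi^2}\mathcal B\le\frac2\pi\mathcal A.$$

All our quantities are invariant under post-composition by projective maps. By Lemma 7.1.1 and (W2), the inequalities therefore extend to all Weil–Petersson homeomorphisms. $\square$

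*Remark 7.1.3.* The same limit shows that, for every Weil–Petersson homeomorphism,
$$\mathcal B=2\pi^2\sum_j\beta_j^2\qquad\text{and}\qquad0\le\mathcal B-\mathcal A\lesssim I^L.\tag{7.1}$$
In particular, Theorem A may be written as $6\pi\sum\beta_j^2\le\mathcal A\le2\pi^2\sum\beta_j^2$.

### 7.2. Extremal families

*Proof of optimality in Theorems A and C.* First let $\varphi_n$ be smooth, non-projective diffeomorphisms converging smoothly to the identity. By Lemmas 3.2.2 and 3.2.3, $\sup|t|\to0$. By Theorem 4.1.1,
$$\frac{\mathcal B(\varphi_n)}{\mathcal A(\varphi_n)}\to\frac\pi2W_0(0)=\frac\pi3.$$
Since $\mathcal N(\varphi_n)\to0$, (W2) gives $I^L(\varphi_n)/\mathcal N(\varphi_n)\to12$. By Lemma 2.3.1, $\mathcal A(\varphi_n)/I^L(\varphi_n)\to\pi/2$. The constants $3/\pi$ and $\pi/2$ are therefore optimal.

Next, for large $T$, define
$$u_T(z):=2\min\big(T,\max(0,-\log|z|)\big)\qquad\text{and}\qquad\varphi_T(x):=\int_0^xe^{u_T}.$$
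The map $\varphi_T$ is $C^1$ and piecewise projective. By (W5), $I^L(\varphi_T)\le4T$.

Suppose that $4e^{-T}\le y\le1/2$ and $y/4\le x\le y/2$. The interval $[x-y,x]$ contains $[-e^{-T},e^{-T}]$, so its image has length at least $2e^T$. The image of $[x,x+y]$ has length at most $1/x\le4/y$. Hence $|q_{\varphi_T}(x+iy)|\ge T+\log(y/2)$, and
$$\mathcal B(\varphi_T)\ge\int_{4e^{-T}}^{1/2}\Big(\frac{T+\log(y/2)}2-\log2\Big)\frac{dy}{4y}=\frac{T^2}{16}-O(T).$$

By (7.1), $\mathcal B(\varphi_T)-\mathcal A(\varphi_T)=O(T)$. Thus $\mathcal A(\varphi_T)/\mathcal B(\varphi_T)\to1$, and the constant $1$ in Theorem A is optimal. Moreover, $\mathcal A(\varphi_T)\gtrsim T^2\gtrsim I^L(\varphi_T)^2$, and $I^L(\varphi_T)\to\infty$ by the upper bound of Theorem C. This completes the proof. $\square$
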